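# A short proof of the Ω(d log n) lower bound for online coloring of chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Schraink proved that every randomized online algorithm uses Ω(d log n) colors in expectation on some n-vertex chordal graph of chromatic number d. We prove this by one short induction whose step is the identity |X ∪ Y| + |X ∩ Y| = |X| + |Y|. The proof treats deterministic and randomized algorithms together and uses no probability beyond linearity of expectation. It also improves the constant and the range of n. The same idea gives a tight bound for randomized algorithms with a reordering buffer of any size.

## 1. Introduction

In online coloring, the vertices of a graph arrive one at a time, each with its edges to earlier vertices. The algorithm must color each vertex on arrival, differently from its earlier neighbors. An *input* is a graph with an arrival order.

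Algorithms may be randomized, and deterministic algorithms are a special case. The adversary is *oblivious*: the input may depend on the algorithm, but not on the outcomes of its random choices. A graph is *chordal* if every cycle of length at least four has a chord. Logarithms are to base 2 unless marked otherwise.

### Previous results

Bean [2] and Gyárfás and Lehel [6] showed that deterministic algorithms need Ω(log n) colors on trees. Irani [7] showed that First Fit, which always takes the least available color, uses O(d log n) colors on d-degenerate graphs. These include the chordal graphs of chromatic number d, and she asked whether the bound is optimal on that class.

Albers and Schraink [1, Theorems 1 and 2] answered this question. For every d ≥ 2 they proved a lower bound of Ω(d log n), for deterministic algorithms when n ≥ 2d² and for randomized algorithms when n ≥ 12d². I know of no other proof of their theorem.

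Other randomized lower bounds concern different settings. For bipartite graphs, Vishwanathan [9] proved Ω(log n). Kawarabayashi, Yoneda and Yoneda [8] improved this to (91/96) log n − O(1) by tracking a potential along a binary recursion. A recent preprint [10] gives a lower bound for trees under random arrival order, where O(log n / log log n) colors suffice [3, 5]. I have seen only excerpts of [10] and cannot compare its technique in detail.

### What is new

We give a much shorter proof of the Albers–Schraink theorem, in the following stronger form.

**Theorem 1.** *Let d ≥ 2 and n ≥ 2d. For every randomized online algorithm there is a connected n-vertex chordal graph of chromatic number d, with a fixed arrival order, on which the expected number of colors used is at least*

$$\frac12\left\lfloor \frac d2\right\rfloor \log\frac nd .$$

*If n ≥ d², this is at least (d/12) log n.*

Three ingredients come from [1]: forests of cliques, counting the colors on their roots, and the two ways of merging two forests. The analysis is new.

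In [1], an adaptive adversary first chooses between the two merges by testing whether the number of root colors reaches a threshold. A second construction handles randomized algorithms. It guesses the right merge and uses twelve recursive copies per level to keep the success probability above 1/2. Yao's principle then finishes the proof.

We instead **add the numbers of root colors produced by the two merges**. The sum satisfies a linear inequality, (1) below, for every proper coloring, so we can take expectations. This removes the threshold case analysis, the second construction, the probability amplification and Yao's principle. It also improves the leading constant in the randomized bound by a factor of 2 log 12 > 7.

Section 2 is the entire proof and relies on no cited result. Sections 3 and 4 are supplements. They recover the other lower bounds of [1] and extend its buffer bound from deterministic to randomized algorithms.

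## 2. Proof of Theorem 1

Put h = ⌊d/2⌋. The *blow-up* of a rooted forest replaces each node by a clique of h vertices and completely joins the cliques of adjacent nodes. To *present* a forest is to present its blow-up in some order. Its *root colors* are the colors that appear on the cliques of its roots.

We regard algorithms as defined on all inputs. An algorithm designed for particular n and d can use fresh colors once the input breaks its promise.

**Lemma 2.** *For every k ≥ 1 and every randomized online algorithm 𝒜, there is a rooted forest with fewer than 2ᵏ nodes, and a fixed presentation of it, on which the expected number of root colors is at least h(k+1)/2.*

*Proof.* For k = 1, take a single node.

Assume the lemma for k, and apply it to 𝒜 to get a forest F₁. Now consider the algorithm that privately runs 𝒜 on F₁ and then lets 𝒜 continue on the actual input, with no edges to F₁. This is again a randomized online algorithm, so the lemma gives a forest F₂ for it. Both forests are fixed and do not depend on any random outcome.

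Present F₁ to 𝒜, then F₂, and then one new node that is the parent of all roots of F₁. Let X and Y be the sets of root colors of F₁ and F₂, and let Z be the set of h colors on the new clique. By the choice of the forests, E|X| and E|Y| are both at least h(k+1)/2.

We have two candidate forests, each with fewer than 2ᵏ⁺¹ nodes:

- If we stop just before the new node, the root colors are X ∪ Y.
- If we stop just after it, the root colors are Z ∪ Y.

The coloring is proper, so Z is disjoint from X. Thus Z ∪ Y contains the disjoint sets Z and X ∩ Y, and

$$|X\cup Y|+|Z\cup Y|\;\ge\;|X\cup Y|+|X\cap Y|+h\;=\;|X|+|Y|+h. \tag{1}$$

The right side has expectation at least h(k+2). So one of the two candidates has at least h(k+2)/2 root colors in expectation. ∎

*Proof of Theorem 1.* Apply the lemma with k = ⌊log(n/d)⌋ ≥ 1. On the resulting blow-up, the algorithm uses at least h(k+1)/2 ≥ (h/2) log(n/d) colors in expectation.

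The blow-up is d-colorable: use h colors at even depths and h others at odd depths. It is also chordal. On a cycle of length at least four, take a vertex whose node is deepest. Its two neighbors on the cycle lie in its own clique or its parent's clique, so they are adjacent.

The blow-up has fewer than h2ᵏ ≤ n/2 ≤ n − d vertices. Append isolated vertices until there are n − d. Then append a d-clique whose last vertex is also joined to one vertex of each earlier component. These joining edges are bridges. Hence the final graph is connected and chordal, has n vertices, and has chromatic number exactly d.

Finally, h ≥ d/3, and log(n/d) ≥ (log n)/2 when n ≥ d². ∎

## 3. The other graph classes

**Trees, planar graphs and bipartite graphs.** For d = 2 the graph above is a tree. So for n ≥ 4, every randomized algorithm needs at least (log n − 1)/2 colors in expectation on each of these classes.

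**Degeneracy and treewidth.** A chordal graph of chromatic number d has degeneracy and treewidth d − 1 (see [4]). Taking d = w + 1 gives Ω(w log n) for degeneracy or treewidth w ≥ 1, whenever n ≥ (w+1)².

**Strongly chordal graphs.** These are the chordal graphs in which every even cycle of length at least six has a chord whose ends are at odd distance on the cycle. Our graphs have this property. It suffices to check cycles in the blow-up.

Take consecutive vertices a′, a, v, c on such a cycle, with v deepest. If a and c lie in the clique of the same node, then a′ is adjacent to c. Otherwise, orient the cycle so that a lies in the clique of v. Then a is also deepest, so a′ and c both lie in that clique or its parent's, and again they are adjacent. The chord a′c spans distance three.

**Disk graphs.** As in [1], the algorithm sees the intersection graph but not the disks. Let ρ be the prescribed ratio of the largest to the smallest radius, with min{n, ρ} ≥ 3. We obtain the lower bound (1/2) log₃ min{n, ρ}, using the strip drawing of [1].

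Take h = 1. Let D be a closed disk, and let I be a closed interval of length 3ᵏ⁻¹ in its projection to the x-axis. We claim that any forest built in Lemma 2 for parameter k has a disk representation in which:

- all diameters lie in [1, 3ᵏ⁻¹];
- all disks lie in the vertical strip over I, on or below the lower arc of D;
- exactly the roots touch D.

For k = 1, slide a disk with projection I upward until it touches D. For the step to k + 1, choose disjoint closed intervals J, I₂ ⊂ I of lengths (3/2)·3ᵏ⁻¹ and 3ᵏ⁻¹. Choose I₁ of length 3ᵏ⁻¹ in the interior of J. Draw F₂ over I₂ under D. If there is no new root, draw F₁ over I₁ under D. Otherwise, slide a disk R with projection J upward until it touches D, and draw F₁ over I₁ under R. Over I₁ the lower arc of R is strictly below D, so F₁ misses D. This proves the claim.

Now take k = ⌊log₃ min{n, ρ}⌋. The forest has at most 2ᵏ − 1 ≤ n − 2 nodes and forces (k+1)/2 colors in expectation. Far away from it, add two touching disks of diameters 1 and ρ, and pad with isolated disks of diameter 1. The result has n disks, radius ratio ρ and chromatic number 2.

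## 4. Buffers and lookahead

An algorithm with *lookahead* ℓ sees the next ℓ vertices and their edges in advance. An algorithm with a *buffer* of size b may leave up to b vertices uncolored at the end of each step. It colors any remaining vertices when the input ends.

Albers and Schraink showed that the Ω(d log n) bound survives lookahead O(n / log n). For deterministic algorithms with b ≤ n^(1−ε), they proved Ω(εd log n) [1, Theorems 4 and 5]. Applying (1) level by level recovers both results.

**Theorem 3.** *Let d ≥ 2, b ≥ 0, ℓ ≥ 0 and n ≥ 16(b+d) be integers. Put*

$$L=\min\left\{\log\frac{n}{16(b+d)},\ \frac{n}{2\ell}\right\},$$

*where n/0 = ∞. There is a distribution on connected n-vertex chordal inputs of chromatic number d on which every randomized algorithm with buffer b and lookahead ℓ uses at least ⌊d/2⌋L/2 colors in expectation. In particular, each such algorithm does so on some fixed input.*

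*Proof.* Put h = ⌊d/2⌋, k = ⌊L⌋, m = ⌊4b/h⌋ + 1, and mⱼ = m·2ᵏ⁻ʲ.

In stage 0, present m₀ one-node forests. Before each later stage, present ℓ isolated dummy vertices. In stage j = 1, …, k, group the current forests into mⱼ pairs (F₁, F₂) in a fixed way, and toss a fair coin for each pair. On heads, present a new parent of all roots of F₁. In either case, regard the pair as one forest from then on.

This uses at most 2ᵏ⁺¹(4b+h) + kℓ ≤ n − d vertices. Complete the graph as in the proof of Theorem 1.

Call a non-dummy vertex *prompt* if it is colored by the end of the step in which the last vertex of its stage arrives. At most b vertices of each stage are not prompt. For each forest after stage j, count the colors on its prompt root vertices. Let aⱼ be the expected average of these mⱼ counts. Then a₀ ≥ h − b/m₀.

Consider a pair in stage j, with prompt root color sets X and Y. Because of the dummy vertices, X and Y are determined before the algorithm sees anything of stage j. So the pair's coin is independent of (X, Y).

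On tails, the new count is |X ∪ Y|. On heads, it is at least |X ∩ Y| + h − u, where u is the number of non-prompt vertices in the new clique. Apart from u, these two values average to (|X| + |Y| + h)/2. The values u sum to at most b over the stage. Therefore

$$a_j\;\ge\;a_{j-1}+\frac h2-\frac b{m_j}.$$

Since b/m₀ + ⋯ + b/mₖ ≤ 2b/m ≤ h/2, we get aₖ ≥ h(k+1)/2 ≥ hL/2. ∎

For buffers this is tight in all parameters. To my knowledge, the following statement is new.

**Corollary 4.** *Let n ≥ d ≥ 2 and b ≥ 0. With a buffer of size b and no lookahead, the optimal worst-case number of colors on n-vertex chordal graphs of chromatic number d is*

$$\Theta\!\left(d\,\log\Bigl(2+\frac n{b+d}\Bigr)\right),$$

*both for deterministic algorithms and, in expectation, for randomized ones.*

*Proof.* If n/(b+d) ≥ 256, the lower bound follows from Theorem 3. Otherwise the trivial bound of d colors suffices.

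For the upper bound, simulate First Fit and put each arriving vertex in the buffer. Whenever b + 1 vertices are waiting, release one with the least First Fit color and give it that color. At the end, color the waiting vertices optimally with at most d new colors.

We analyze this by edge counting, following the idea of Irani [7]. Let Nᵢ be the number of vertices whose First Fit color exceeds 2di. They span at most dNᵢ edges, since the graph is (d−1)-degenerate. Each vertex counted by Nᵢ₊₁ has at least 2d earlier neighbors among them. Hence 2dNᵢ₊₁ ≤ dNᵢ, and so Nᵢ ≤ n/2ⁱ.

For t = ⌈log(2 + n/(b+d))⌉ this gives Nₜ ≤ b + d. If any vertex is released, the final buffer holds b vertices with the largest First Fit colors. So at most d released vertices have a color above 2dt. The algorithm therefore uses at most 2dt + 2d colors. ∎

Taking b = 0 shows that the bound of Theorem 1 has the right order for all n ≥ 2d.
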